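\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{assumption}[lemma]{Assumption}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\eps}{\varepsilon}
\newcommand{\clg}{\mathcal G}
\newcommand{\clk}{\mathcal K}
\newcommand{\clo}{\mathcal O}
\newcommand{\cls}{\mathcal S}
\newcommand{\clj}{\mathcal J}
\newcommand{\bK}{\mathbf K}
\newcommand{\bG}{\mathbf G}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\begin{document}
\title{Large Deviations for the Switching of Bistable Open Quantum Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
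\maketitle

\begin{abstract}
We consider Lindblad equations for finitely many bosonic modes, with a Hamiltonian of degree at most four and jump operators of degree at most two, whose classical limit has two stable equilibria. A prediction going back to Dykman and Smelyanskiy (1988) says that, as the effective Planck constant $h$ tends to zero, the switching rate is $e^{-(E+o(1))/h}$, where $E$ is the action of an instanton of a Hamiltonian that is cubic in the momenta. The Freidlin--Wentzell theory does not apply, because the Wigner equation is of third order and does not preserve positivity. We prove the prediction under an explicit convexity condition along the instanton, and we prove an exponential lower bound on the lifetimes without this condition. No detailed balance or exact solvability is used, and the wells need not be shallow. The condition holds for every bistable coherently driven Bose--Hubbard network above an explicit temperature. It also holds at every temperature near a saddle-node bifurcation, where we obtain Dykman's $3/2$ law together with its constant.
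\end{abstract}

\section{Introduction}
This paper is about the rate at which a driven and damped quantum system switches between two stable states when the number of quanta is large. It is useful to recall first what happens for classical noise. Let
\[
dX(t)=b(X(t))\,dt+\sqrt h\,D^{1/2}(X(t))\,dB(t),
\]
where $\dot x=b(x)$ has two stable equilibria. By the theory of Freidlin and Wentzell \cite{FW}, the time needed to leave the basin of one of them is $e^{(E+o(1))/h}$. Here $E$ is the least action $\int\xi\cdot dx$ of a path to the boundary of the basin on the zero level of the Hamiltonian $b\cdot\xi+\frac12\xi\cdot D\xi$. To show that the exit takes no longer than this, one follows a single nearly optimal path and discards all the others. This step is legitimate because probabilities are nonnegative.

Our interest is in the corresponding question for the Lindblad equation $\dot\rho=\mathcal L\rho$ for density operators on $L^2(\RR^n)$, where
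\begin{equation}\label{eq:lind}
\mathcal L\rho=-\frac ih[P^w,\rho]+\frac1h\sum_k\Big(L_k\rho L_k^*-\frac12L_k^*L_k\rho-\frac12\rho L_k^*L_k\Big),\qquad L_k=\ell_k^w.
\end{equation}
Here $f^w$ is the semiclassical Weyl quantization of a function $f$ of $x=(q,p)\in\RR^{2n}$. The symbol $P$ is a real polynomial of degree at most four, and the finitely many $\ell_k$ are complex polynomials of degree at most two. Their coefficients may be polynomials in $h$, so any operator ordering is allowed. The parameter $1/h$ is a typical number of quanta. This class contains Kerr and parametric oscillators and Bose--Hubbard networks, with thermal noise, two-photon loss and dephasing.

Let $J(\xi_q,\xi_p)\doteq(\xi_p,-\xi_q)$ and $x_\pm\doteq x\pm\frac i2J\xi$, and let $\bar\ell_k$ be the polynomial with the conjugate coefficients. The \emph{Keldysh Hamiltonian} of \eqref{eq:lind} is, with all coefficients evaluated at $h=0$,
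\begin{equation}\label{eq:H}
H(x,\xi)\doteq i\big(P(x_+)-P(x_-)\big)+\sum_k\Big(\bar\ell_k(x_+)\ell_k(x_-)-\tfrac12(\bar\ell_k\ell_k)(x_+)-\tfrac12(\bar\ell_k\ell_k)(x_-)\Big).
\end{equation}
It is a real polynomial of total degree at most four. The terms of degree four in $\xi$ cancel, and
\begin{equation}\label{eq:H2}
H(x,\xi)=b(x)\cdot\xi+\tfrac12\xi\cdot D(x)\xi+H_3(x,\xi),\qquad \xi\cdot D\xi=\sum_k|\nabla\ell_k\cdot J\xi|^2,
\end{equation}
with $H_3$ homogeneous of degree three in $\xi$. The classical limit of \eqref{eq:lind} is $\dot x=b(x)$. When this flow is bistable, the quantum system switches between the two equilibria even at zero temperature, a phenomenon known as quantum activation. The predicted rate is $e^{-(E+o(1))/h}$, where $E$ is now the action of a zero energy path of $H$, called the instanton.

This prediction goes back to Dykman and Smelyanskiy \cite{DS}; see also \cite{MD,Dy}. In the form above it has been derived by a saddle point approximation of the Keldysh path integral, and it agrees well with numerical computations \cite{TK,Lee,MPK}. For models with a hidden time-reversal symmetry \cite{RLC} the exponent has a closed form \cite{DK,Carde,NC}, but this symmetry is in general destroyed by thermal noise, by dephasing and by coupling several oscillators. These derivations are formal. On the rigorous side, the works \cite{HRR,GHZ,Li,Sm} compare Lindblad and Fokker--Planck evolutions far beyond the Ehrenfest time. Their errors are powers of $h$, and so they do not reach the switching time. Moreover the Fokker--Planck approximation drops $H_3$, which on the exponential scale is of the same order as the other terms in \eqref{eq:H2}. We are not aware of a proof of the instanton formula for such models in the absence of an exactly solvable structure.

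The obstacle is that the Wigner function solves an equation of third order whose fundamental solution takes both signs. The paths that one would like to discard could cancel the contribution of the instanton. Also, the total variation norm of the fundamental solution exceeds one, and this excess accumulates over the exponentially long times of interest.

Our main result (Theorem \ref{thm:main}) establishes the instanton formula when $H(x,\cdot)$ is strictly convex on the relevant momenta at the points $x$ of the instanton. It also shows that on the switching time scale the state follows a two-state Markov chain in trace norm. Corollaries \ref{cor:BH} and \ref{cor:fold} verify the convexity condition in two standard situations. When the condition fails we obtain only a lower bound on the lifetimes, which we do not claim to be sharp. We do not compute the prefactor, and our statements concern the evolution of states rather than the spectrum of $\mathcal L$.

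\subsection{Proof Strategy.}
We observe the Wigner function at multiples of a small time $\tau$ that does not depend on $h$, and regard the fundamental solution $K(x,y)$ at time $\tau$ as a signed transition kernel. Conjugation by exponential weights gives $|K(x,y)|\le e^{-(d(x,y)-o(1))/h}$, where $d$ is a distance built from $H$. A local limit theorem for the conjugated equation shows that $K$ is positive, with the expected size, along short trajectories of $H$. The key estimate is Lemma \ref{lem:neg}: near the instanton, a step on which $K$ is negative costs at least a fixed amount more than $d(x,y)$.

A negative step can still be far more likely than a switch, so it cannot simply be treated as an error. Instead we let the signed chain regenerate near the equilibrium and form its occupation measure $G$ up to regeneration or exit. This measure satisfies an exact balance identity \eqref{eq:balance}, in which all excursions that return have disappeared and only the outgoing flux remains. In this flux, paths with a negative step are exponentially negligible by Lemma \ref{lem:neg}. The passage to exponentially long times is made at the level of operators, where the evolution is a contraction.

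Several ingredients are borrowed. Exponential conjugation for higher order operators is Davies' method \cite{Da2}. Exponential asymptotics on bounded time intervals for equations without positivity appear in Maslov's theory of tunnel equations \cite{Ma}, and upper bounds of Freidlin--Wentzell type in \cite{Le}. The distance $d$ and its approximation by smooth subsolutions are standard in weak KAM theory \cite{FS}. The regeneration is Nummelin's splitting \cite{Nu}, here applied to a signed kernel, and computing a rate as flux over population is due to Kramers \cite{Kr}.

Section \ref{sec:main} states the results. Section \ref{sec:kernel} contains the estimates on $K$. The theorem is proved in Section \ref{sec:proof} and the corollaries in Section \ref{sec:cor}.

\subsection{Notation and Terminology.}
All limits are as $h\to0$ unless stated otherwise, and inequalities are asserted for small $h$. Constants $C$ do not depend on $h$. We write $X\preceq e^{-s/h}$ if, for every $\eps>0$, $X\le e^{-(s-\eps)/h}$ for small $h$, uniformly in the other variables. The relation $X\succeq e^{-s/h}$ is defined with $X\ge e^{-(s+\eps)/h}$. Measures and kernels are identified with their densities, $\nu K(y)\doteq\int\nu(dx)K(x,y)$, and $K_\pm$ are the positive and negative parts of $K$. The total variation norm is $\|\cdot\|$ and the trace norm is $\|\cdot\|_1$. Error terms for measures and operators refer to these norms. A state is a nonnegative operator of trace one.

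We denote by $\widehat W$ the operator with Wigner function $W$, so that $\tr(\widehat Wf^w)=\int Wf$. We use two facts from the Weyl calculus \cite{DiSj}. First, $\|\widehat W\|_1\le Ch^{-C}\sum_{|\gamma|\le2n+1}\|\partial^\gamma W\|_{L^1}$. Second, $-Ch\le f^w\le1+Ch$ if $f\in C_c^\infty$ and $0\le f\le1$. We also use the converse Lyapunov theorem: on the basin of an asymptotically stable equilibrium there is a smooth proper nonnegative function, vanishing only at the equilibrium, whose derivative along the flow is negative elsewhere.

\section{Main Results}\label{sec:main}
\subsection{The Switching Exponent.}
Let $\theta_t$ be the flow of $b$. The following will be assumed throughout.

\begin{assumption}\label{ass}\
\begin{enumerate}
\item $[\textit{Semigroup}]$ For each $h$, $(\Phi_t)_{t\ge0}$ is a strongly continuous semigroup of positive contractions of the trace class, whose generator is given by \eqref{eq:lind} on operators with Schwartz kernel.
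\item $[\textit{Nondegenerate Noise}]$ For some $\lambda_0>0$, $D(x)\ge\lambda_0$ for all $x$.
\item $[\textit{Confinement}]$ There is a smooth $V\ge1$ tending to infinity at infinity such that, outside a compact set, $|x||\nabla V|\le CV$ and $b\cdot\nabla V\le-V/C$.
\item $[\textit{Bistability}]$ The flow has two asymptotically stable equilibria $x_1,x_2$, with basins $B_1,B_2$. Every point outside $B_1\cup B_2$ lies in the closure of both basins.
\end{enumerate}
\end{assumption}

Nothing is assumed about the dynamics on the common boundary of the basins. For $e\ge0$ let
\[
Z_e(x)\doteq\{\xi: H_{\xi\xi}(x,\xi)\ge0,\ H(x,\xi)\le e\},\qquad Z(x)\doteq Z_0(x).
\]
Since the Hessian $H_{\xi\xi}$ is affine in $\xi$, these are closed convex sets containing $0$. If $H_{\xi\xi}(x,\xi)\ge0$ then $\xi\cdot D\xi+6H_3\ge0$, and so $H\ge b\cdot\xi+\frac13\xi\cdot D\xi$. Thus the sets are compact, and
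\begin{equation}\label{eq:Zbd}
|\xi|\le3|b(x)|/\lambda_0\quad\text{for }\xi\in Z(x).
\end{equation}
Let $\sigma(x,v)\doteq\max_{\xi\in Z(x)}\xi\cdot v$, which is upper semicontinuous. The \emph{length} of a Lipschitz path $z$ is $\int\sigma(z,\dot z)\,dt$, and $d(x,y)$ is the infimum of the lengths of paths from $x$ to $y$. The function $d$ is nonnegative and locally Lipschitz and satisfies the triangle inequality. It is not symmetric. Define the barriers and the instanton sets by
\[
E_j\doteq d(x_j,B_j^c),\qquad E\doteq\min(E_1,E_2),\qquad I_j\doteq\{x\in\overline{B_j}: d(x_j,x)+d(x,B_j^c)=E_j\}.
\]

If $\nabla f\in Z$ along a path, its length is at least the increment of $f$. By \eqref{eq:H2},
\begin{equation}\label{eq:barrier}
\text{if $b\cdot\nabla f\le-a|\nabla f|$ on a compact set, with $a>0$, then $\lambda\nabla f\in Z$ there for small $\lambda>0$.}
\end{equation}
Taking for $f$ a nondecreasing function of a Lyapunov function, constant near $x_j$, we get $E_j>0$. Also, for large $|x|$ we have $|D|\le C|x|^2$ and $|H_3|\le C|x||\xi|^3$. Hence Assumption \ref{ass}(3) gives $\lambda\nabla\log V\in Z$ outside a compact set for small $\lambda$. It follows that $d(x_j,y)\to\infty$ as $|y|\to\infty$, and that $I_j$ is compact.

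We call $x$ \emph{regular} if $H_{\xi\xi}(x,\xi)>0$ for all $\xi\in Z(x)$. Regular points form an open set, which by \eqref{eq:Zbd} contains all equilibria. At a regular point, $Z(x)$ is simply the component of $\{H(x,\cdot)\le0\}$ containing $0$. If $I_j$ consists of regular points, $E_j$ is the instanton action: by Lemma \ref{lem:inst} it is the limit of the actions $\int\xi\cdot dx$ of minimizing trajectories of $H$ from $x_j$ to $\partial B_j$ whose energy decreases to zero.

Fix $A>\max_j|x_j|^2$, and let $\cls$ be the set of states supported in the spectral subspace $\{(|x|^2)^w\le A\}$. Define the mixing time
\[
\tmix\doteq\inf\{t: \|\Phi_t\rho-\Phi_t\rho'\|_1\le1\text{ for all }\rho,\rho'\in\cls\}.
\]

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass} there are states $\rho_1,\rho_2$, depending on $h$, with $\|\rho_1-\rho_2\|_1\to2$ and with the following properties.
\begin{enumerate}[(a)]
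\item For every $\delta>0$, $\|\Phi_t\rho_j-\rho_j\|_1\to0$ uniformly in $0\le t\le e^{(E_j-\delta)/h}$. Moreover $\liminf h\log\tmix\ge E$.
\item Suppose that $I_j$ consists of regular points for each $j$ with $E_j=E$. Then there are numbers $\Gamma=\Gamma(h)>0$ such that
\[
\lim_{h\to0}-h\log\Gamma=E,\qquad\lim_{h\to0}\Gamma\,\tmix=\log2 .
\]
Furthermore, there are $c_*>0$ and $\pi_\infty=\pi_\infty(h)\in[0,1]$ for which the following holds. For every $\delta>0$ one can assign to each $\rho\in\cls$ a number $\pi_0\in[0,1]$ so that
\begin{equation}\label{eq:twostate}
\big\|\Phi_t\rho-\pi_t\rho_1-(1-\pi_t)\rho_2\big\|_1\to0,\qquad\pi_t\doteq\pi_\infty+(\pi_0-\pi_\infty)e^{-\Gamma t},
\end{equation}
uniformly in $\rho\in\cls$ and $e^{\delta/h}\le t\le e^{(E+c_*)/h}$. If $E_1<E_2$ then $\pi_\infty=0$.
\end{enumerate}
\end{theorem}

The proof shows that $\rho_j$ is the state to which the coherent state at $x_j$ first relaxes.

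\subsection{Bose--Hubbard Networks and Saddle-Node Bifurcations.}
Let $\alpha_k\doteq(q_k+ip_k)/\sqrt2$. The coherently driven Bose--Hubbard network with damping $\kappa>0$ and thermal occupation $\bar n\ge0$ is given by
\begin{equation}\label{eq:BH}
P=\sum_k\frac{U_k}2|\alpha_k|^4+\sum_{k,l}\omega_{kl}\bar\alpha_k\alpha_l+P_1(x)
\end{equation}
and the jump symbols $\sqrt{2\kappa(\bar n+1)}\,\alpha_k$ and $\sqrt{2\kappa\bar n}\,\bar\alpha_k$. Here $U_k>0$, the matrix $\omega$ is Hermitian, and $P_1$ is real and linear. The case $n=1$ is the driven Kerr oscillator. The drift $b=J\nabla P-\kappa x$ does not depend on $\bar n$. Put
\[
U\doteq\max_kU_k,\qquad\beta(r)\doteq\max_{|x|\le r}|b(x)|,\qquad r_0\doteq\frac{|b(0)|}\kappa,\qquad r_1\doteq r_0+\sqrt{6r_0\beta(r_0)/\kappa}.
\]

\begin{remark}\label{rem:BH}
Parts 1--3 of Assumption \ref{ass} hold for this model. The dissipative operator $-iP^w-\frac12\sum L_k^*L_k$ is a perturbation with relative bound zero of a skew-adjoint function of the number operators, so it generates a contraction semigroup. Davies' minimal semigroup \cite{Da1} is then a positive contraction semigroup whose generator extends \eqref{eq:lind} on finite rank operators with Schwartz kernel, and part 1 follows by closedness. Also $D=\kappa(2\bar n+1)\,\mathrm{Id}$ and $b\cdot x=-\kappa|x|^2+b(0)\cdot x$, so that $V=1+|x|^2$ can be used.

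For $n=1$, part 4 holds whenever there are three equilibria, all hyperbolic. Indeed $\operatorname{div}b<0$, so there are two sinks and a saddle, and by the Poincar\'e--Bendixson theorem every orbit converges to one of them. The two unstable branches of the saddle end at different sinks, since otherwise one basin would be open and closed.
\end{remark}

\begin{corollary}\label{cor:BH}
Suppose that the network \eqref{eq:BH} satisfies Assumption \ref{ass}(4), and that
\[
2\bar n+1>\frac3{2\kappa}\sqrt{Ur_1\beta(r_1)} .
\]
Then $I_1$ and $I_2$ consist of regular points, and Theorem \ref{thm:main}(b) applies.
\end{corollary}

The occupation $\bar n$ is fixed as $h\to0$, so $H_3$ enters the exponent. The next result needs no condition on the temperature. Let the coefficients in \eqref{eq:lind} depend smoothly on a parameter $\mu$. Suppose that Assumption \ref{ass} holds for small $\mu>0$, and that the following hold at $\mu=0$.
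\begin{enumerate}[(i)]
\item The matrix $D$ is positive definite. There is an equilibrium $x_*$ at which $\nabla b$ has a simple eigenvalue $0$, the other eigenvalues having negative real parts. For right and left null vectors with $v_L\cdot v_R=1$, the numbers $a_1\doteq v_L\cdot\partial_\mu b(x_*)$ and $a_2\doteq-\frac12v_L\cdot\nabla^2b(x_*)[v_R,v_R]$ are positive.
\item The orbit leaving $x_*$ converges to a linearly stable equilibrium.
\end{enumerate}
For $\mu>0$, let $x_1$ be the stable equilibrium born at $x_*$ and $x_2$ the continuation of the one in (ii).

\begin{corollary}\label{cor:fold}
For all sufficiently small $\mu>0$ we have $E=E_1<E_2$, and Theorem \ref{thm:main}(b) applies. As $\mu\downarrow0$,
\[
\lim_{h\to0}-h\log\Gamma=(1+o(1))\,\frac{8\,(a_1\mu)^{3/2}}{3\sqrt{a_2}\;v_L\cdot D(x_*)v_L}.
\]
\end{corollary}

For the Kerr oscillator, (ii) is automatic because $\operatorname{div}b<0$, and the exponent is proportional to $\mu^{3/2}/(2\bar n+1)$. This is the law predicted in \cite{Dy}. Its classical counterpart goes back to \cite{DKr}.

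\section{Estimates for the Wigner Kernel.}\label{sec:kernel}
\subsection{Reduction to a Torus}
Left and right multiplication by $x^w$ act on Weyl symbols as $x\pm\frac{ih}2J\nabla$. Hence the dual of $\mathcal L$ acts on symbols as a differential operator $\clg$, and $\mathcal L\widehat W=\widehat{\clg^*W}$. Moving all derivatives to the right gives
\begin{equation}\label{eq:G}
h\clg=\sum_{1\le|\gamma|\le3}a_\gamma(x,h)(h\partial)^\gamma,\qquad\sum_\gamma a_\gamma(x,0)\xi^\gamma=H(x,\xi),
\end{equation}
with real polynomials $a_\gamma$. The terms of order four cancel as they do in \eqref{eq:H}, and there is no term of order zero because $\clg1=0$.

Fix $R$ so large that $V<R$ on $\{|x|^2\le4A+5\}$, and that $b\cdot\nabla V<0$ and $d(x_j,\cdot)\ge E_j+1$ on $\{V\ge R\}$. Put
\[
\Omega\doteq\{V\le R\},\qquad O_j\doteq B_j\cap\{V<R\}.
\]
Place $\{V\le R+4\}$ in a large flat torus $M$. Replace $\clg$ by $\zeta\clg+(1-\zeta)\frac{h\lambda_0}2\Delta$, where $0\le\zeta\le1$ is a cutoff supported in this set and equal to $1$ on $\{V\le R+3\}$. The new operator has the form \eqref{eq:G} with smooth coefficients and $D\ge\lambda_0$. Until the end of Section \ref{sec:proof}, the symbols $\clg,H,\theta_t,Z_e,d$ refer to $M$. Let
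\[
u_j(x)\doteq d(x_j,x),\qquad w_j(x)\doteq d(x,M\setminus O_j).
\]
A path from $x_j$ of length less than $E_j+1$ stays in $\{V<R\}$, where nothing was changed. Therefore
\begin{equation}\label{eq:uw}
u_j+w_j\ge w_j(x_j)=E_j,\qquad I_j=\{x\in\overline{O_j}:u_j+w_j=E_j\},\qquad u_j\ge E_j+1\text{ off }\{V<R\}.
\end{equation}

Let $\clj$ be the set of those $j$ for which $I_j$ consists of regular points. It may be empty. Choose compact sets $I',I''$ of regular points such that $I'$ is a neighborhood of $\bigcup_{j\in\clj}I_j$ and $I''$ is a neighborhood of $I'$. By compactness we can fix positive $e_0,\lambda_1,C_0$ and $\varrho\le1$ such that $|\xi|\le C_0-1$ on every $Z_{e_0}(x)$, and such that the set
\[
\clk\doteq\{(x,\xi):|\xi|\le C_0,\ H_{\xi\xi}(x,\xi)\ge\lambda_1\}
\]
contains the $\varrho$-neighborhoods of $M\times\{0\}$ and of $\{(x,\xi):x\in I'',\ \xi\in Z_{e_0}(x)\}$. The fibers of $\clk$ are convex.

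\subsection{A Weighted Energy Estimate}
Call $\varphi\in C^\infty([0,T]\times M)$ \emph{admissible} if $H_{\xi\xi}(x,\nabla\varphi)>0$ everywhere, and put $\Theta_\varphi\doteq\partial_t\varphi+H(x,\nabla\varphi)$. Let $\|\cdot\|_{(k)}$ be the norm of the Sobolev space of order $k$ in the variable $z=x/\sqrt h$.

\begin{lemma}\label{lem:energy}
Let $\varphi$ be admissible and let $k\le l$ be integers. Solutions of $\partial_tW=\clg^*W$ satisfy, for $0\le s<t\le T$,
\[
\|e^{\varphi(t)/h}W_t\|_{(l)}\le C(t-s)^{-(l-k)/2}\exp\Big((t-s)\big(h^{-1}\sup\Theta_\varphi+Ch^{-1/2}\big)\Big)\|e^{\varphi(s)/h}W_s\|_{(k)} .
\]
The term $Ch^{-1/2}$ can be omitted if $\Theta_\varphi\equiv0$. The estimate is uniform over families that are bounded in $C^\infty$ and for which $H_{\xi\xi}(x,\nabla\varphi)$ has a common positive lower bound.
\end{lemma}

\begin{proof}
Conjugation by $e^{\varphi/h}$ replaces $-h\partial_x$ by $\nabla\varphi-h\partial_x$. Hence $f=e^{\varphi/h}W$ solves
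\begin{equation}\label{eq:tilt}
\partial_tf=\sqrt h\,A_3[\partial_z^3]f+A_2[\partial_z^2]f-h^{-1/2}A_1\cdot\partial_zf+(h^{-1}\Theta_\varphi+A_0)f .
\end{equation}
The $A_i$ are real symmetric tensors, smooth in $(t,x,h)$, with $A_2=\frac12H_{\xi\xi}(x,\nabla\varphi)+O(h)$ and $A_1=H_\xi(x,\nabla\varphi)+O(h)$. Each $z$-derivative of a coefficient produces a factor $\sqrt h$.

Let $k\ge0$. Apply $\partial_z^\gamma$ with $|\gamma|\le k$ and pair with $g=\partial_z^\gamma f$. By symmetry,
\[
\sum_{a,b,c}A_3^{abc}\,\partial_{ab}g\,\partial_cg=\tfrac12\sum_{a,b,c}A_3^{abc}\,\partial_a(\partial_bg\,\partial_cg).
\]
Thus, after integration by parts, every contribution of the third order term contains a derivative of $A_3$, and their sum is $O(h)\|f\|_{(k+1)}^2$. The first order term contributes $O(1)\|f\|_{(k)}^2$ for the same reason. The commutators with $h^{-1}\Theta_\varphi$ contribute $O(h^{-1/2})\|f\|_{(k)}^2$, and vanish if $\Theta_\varphi\equiv0$. Since $A_2$ is uniformly positive,
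\[
\frac d{dt}\|f\|_{(k)}^2\le-C^{-1}\|f\|_{(k+1)}^2+2\big(h^{-1}\sup\Theta_\varphi+Ch^{-1/2}+C\big)\|f\|_{(k)}^2 .
\]
Remove the exponential factor and add these inequalities for the orders $k,\dots,l$, with weights equal to suitable constants times $1,(t-s),\dots,(t-s)^{l-k}$. This proves the lemma for $0\le k\le l$. The adjoint of \eqref{eq:tilt} has the same form, so the case $k\le l\le0$ follows by duality. The general case follows by composition.
\end{proof}

The energy inequality with $\varphi=0$ persists uniformly when $-\eps\Delta^2$ is added to $\clg^*$. Letting $\eps\to0$ shows that $\partial_tW=\clg^*W$ is well posed. Its fundamental solution $K_t(x,y)$ is real and smooth in $y$ for $t>0$, and $\int K_t(x,y)\,dy=1$. Applying the lemma to $W_0=\delta_x$ and using Sobolev embedding, we get for $t$ bounded away from zero
\begin{equation}\label{eq:agmon}
|\partial_y^\gamma K_t(x,y)|\preceq\exp\big(-(\varphi(t,y)-\varphi(0,x)-t\sup\Theta_\varphi)/h\big).
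\end{equation}

\begin{lemma}\label{lem:upper}
Fix $\tau>0$ and a multi-index $\gamma$. The following hold uniformly in $t\in[\tau,3\tau]$ and $x,y\in M$.
\begin{enumerate}[(a)]
\item $|\partial_y^\gamma K_t(x,y)|\preceq e^{-d(x,y)/h}$.
\item For $f\in C^\infty(M)$ there is $C_f$ such that, for each small $\lambda>0$,
\[
|\partial_y^\gamma K_t(x,y)|\preceq\exp\big(-\lambda(f(y)-f(\theta_tx)-C_f\lambda)/h\big).
\]
\item For $r>0$ there is $c(r)>0$ such that $|\partial_y^\gamma K_t(x,y)|\le e^{-c(r)/h}$ when $|y-\theta_tx|\ge r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $x_0$ and $\eps>0$. By upper semicontinuity of $\sigma$, the gradient of $d(x_0,\cdot)$ belongs to $Z(x)$ at every point $x$ where it exists. If $\xi\in Z(x)$ and $0<\eta<1$, then $(1-\eta)\xi\in Z(x)$ and $H_{\xi\xi}(x,(1-\eta)\xi)\ge\eta\lambda_0$. Let $\psi$ be a mollification of $(1-\eta)d(x_0,\cdot)$, with first $\eta$ and then the mollification radius small. Since $H_{\xi\xi}$ is affine in $\xi$, uniform continuity shows that $\psi$ is admissible. Jensen's inequality then gives
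\begin{equation}\label{eq:psi}
H(x,\nabla\psi)\le\eps,\qquad|\psi-d(x_0,\cdot)|\le\eps,\qquad\nabla\psi(x)\in\operatorname{conv}\bigcup_{|x'-x|\le\eps}Z(x').
\end{equation}
Part (a) follows from \eqref{eq:agmon} with $\varphi=\psi$, on letting $x_0$ range over a finite $\eps$-net.

For (b) take $\varphi(s,x)=\lambda f(\theta_{t-s}x)$, which is admissible for small $\lambda$ and has $\Theta_\varphi=O(\lambda^2)$. For (c) apply (b) to finitely many functions $f$, each vanishing within distance $r/4$ of a point of an $r/4$-net and equal to $1$ beyond distance $r/2$.
\end{proof}

\subsection{The Sign of the Kernel}
Write $K\doteq K_\tau$. Let $(x(t),\xi(t))$ solve $\dot x=H_\xi$, $\dot\xi=-H_x$ with initial value $(x,\xi)$, and put
\[
Y(x,\xi)\doteq x(\tau),\qquad S(x,\xi)\doteq\int_0^\tau(\xi\cdot\dot x-H)\,dt .
\]

\begin{lemma}\label{lem:pos}
If $\tau$ is small enough, $K(x,Y(x,\xi))\ge C^{-1}h^{-n}e^{-S(x,\xi)/h}$ for all $(x,\xi)\in\clk$.
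\end{lemma}

\begin{proof}
Choose a cutoff $0\le\omega\le1$ on $[0,\infty)$, equal to $1$ near $0$, with small support and with $\sup_rr|\omega'(r)|$ small. The gradient of $y\mapsto\omega(|y-x|)\,\xi\cdot(y-x)$ is supported near $x$, and its values are close to the segment $[0,\xi]$. So $H_{\xi\xi}\ge\lambda_1/2$ on the graph of this gradient. By the method of characteristics, the equation $\Theta_\varphi=0$ with this initial value has a smooth solution $\varphi=\varphi^{x,\xi}$ on an interval $[0,\tau_0]$ that does not depend on $(x,\xi)\in\clk$. These solutions are bounded in $C^\infty$, and for $\tau_0$ small they have $H_{\xi\xi}(\cdot,\nabla\varphi)\ge\lambda_1/4$. For $\tau\le\tau_0$,
\[
\varphi(0,x)=0,\qquad\nabla\varphi(t,x(t))=\xi(t),\qquad\varphi(\tau,Y(x,\xi))=S(x,\xi).
\]

Let $f(t,z)\doteq h^ne^{\varphi(t,y)/h}K_t(x,y)$ with $y=x(t)+\sqrt hz$. Then $f(0)=\delta_0$, and $f$ solves \eqref{eq:tilt} with $\Theta_\varphi=0$ and with $A_1$ replaced by $A_1-\dot x(t)$. Taylor expansion of the coefficients about $x(t)$ gives the limit equation
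\[
\partial_tg=\tfrac12H_{\xi\xi}(x(t),\xi(t))[\partial_z^2]g-(B(t)z)\cdot\partial_zg+a(t)g,\qquad g(0)=\delta_0,
\]
with a bounded real matrix $B$ and a bounded real function $a$. Its solution is a positive multiple of a centered Gaussian density, and $g(\tau,0)\ge2C^{-1}$ uniformly on $\clk$.

Fix $k>n$. The product of $g$ with any polynomial in $z$ is bounded in $\|\cdot\|_{(-k)}$ on $[0,\tau]$. The coefficients of the two equations, and their derivatives, differ by $O(\sqrt h(1+|z|^2))$. Hence $g$, cut off at a fixed distance from $x(t)$ in the variable $y$, solves the equation for $f$ with an error $O(\sqrt h)$ in $\|\cdot\|_{(-k-3)}$. Lemma \ref{lem:energy} and Duhamel's formula give $\|f(\tau)-g(\tau)\|_{(-k-3)}=O(\sqrt h)$. By the same lemma, $f(\tau)$ is bounded in every $\|\cdot\|_{(l)}$, and so is $g(\tau)$. Interpolation gives $f(\tau,0)-g(\tau,0)\to0$, uniformly on $\clk$.
\end{proof}

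We have $Y=x+\tau H_\xi+O(\tau^2)$ and $\partial_\xi Y=\tau H_{\xi\xi}+O(\tau^2)$. So, for small $\tau$, if the fiber of $\clk$ over $x$ contains the ball of radius $r$ about $\xi$, then the image of this ball under $Y(x,\cdot)$ contains the ball of radius $\tau\lambda_1r/2$ about $Y(x,\xi)$. Also, $(x,\xi)\mapsto(x,Y(x,\xi))$ is a local diffeomorphism in the interior of $\clk$. Since $Y(x,0)=\theta_\tau x$ and $|S|\le C|\xi|^2$, there is $r_*>0$ such that
\begin{equation}\label{eq:near}
K(x,y)\succeq e^{-C|y-\theta_\tau x|^2/h}\qquad\text{for }|y-\theta_\tau x|\le r_* .
\end{equation}
The next lemma replaces positivity in the proof of the lower bound on the switching rate.

\begin{lemma}\label{lem:neg}
If $\tau$ is small enough, there is $c_1>0$ such that
\[
K_-(x,y)\preceq e^{-(d(x,y)+c_1)/h},\qquad x\in I',\ y\in M.
\]
\end{lemma}

\begin{proof}
Let $C_1$ be the supremum of $|H_\xi|$ over $|\xi|\le C_0$. In this proof constants $C$ do not depend on $\tau$.

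Suppose first that $|y-x|\ge(C_1+4)\tau$. Take $x_0$ within distance $\eps$ of $x$ from a finite net in $I'$, and $\psi$ as in \eqref{eq:psi}. Choose a smooth $g$ with $0\le g'\le1$, $g=0$ on $(-\infty,\tau]$ and $g=\tau$ on $[3\tau,\infty)$. Put
\[
\varphi(t,z)\doteq\psi(z)+\tfrac\varrho2\,g(|z-x_0|-C_1t),\qquad0\le t\le\tau.
\]
The gradient of the second term has norm at most $\varrho/2$ and is supported within distance $(C_1+3)\tau$ of $x_0$. On this support $(z,\nabla\varphi)\in\clk$ for small $\tau$ and $\eps$, by \eqref{eq:psi} and the choice of $\varrho$. So $\varphi$ is admissible. The choice of $C_1$ gives $\Theta_\varphi\le\eps$. Since $\eps$ is arbitrary, \eqref{eq:agmon} yields $|K(x,y)|\preceq e^{-(d(x,y)+\varrho\tau/2)/h}$.

Suppose now that $y=x+\tau v$ with $|v|\le C_1+4$. Let $\xi^*$ maximize $\xi\cdot v-H(x,\xi)$ over $Z_{e_0}(x)$. If $H(x,\xi^*)<e_0$, then $\xi^*$ is an interior point, so $v=H_\xi(x,\xi^*)$ and $y=Y(x,\xi^*)+O(\tau^2)$. For small $\tau$ it follows that $y=Y(x,\xi)$ for some $(x,\xi)\in\clk$. Then $K_-(x,y)=0$ by Lemma \ref{lem:pos}.

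It remains to treat the case $H(x,\xi^*)=e_0$. Let $x'$ lie on the segment from $x$ to $y$, and let $\xi\in Z(x')$. For small $\tau$ we have $(x,\xi)\in\clk$ and $H(x,\xi)\le C\tau\le e_0/2$. Hence $\xi\in Z_{e_0}(x)$ and $|\xi-\xi^*|\ge e_0/(2C_1)$. By strong concavity,
\[
\xi^*\cdot v-H(x,\xi^*)\ge\xi\cdot v-H(x,\xi)+\tfrac{\lambda_1}2|\xi-\xi^*|^2\ge\xi\cdot v-C\tau+c_2,
\]
where $c_2>0$ does not depend on $\tau$. Maximize over $\xi$ and average over $x'$. With $\varphi^{x,\xi^*}$ from the proof of Lemma \ref{lem:pos}, we obtain
\[
\varphi^{x,\xi^*}(\tau,y)=\tau\big(\xi^*\cdot v-H(x,\xi^*)\big)+O(\tau^2)\ge d(x,y)+c_2\tau-C\tau^2 .
\]
For small $\tau$, \eqref{eq:agmon} now gives the claim with $c_1=\frac\tau2\min(\varrho,c_2)$.
\end{proof}

From now on $\tau$ is fixed so that all of the above holds.

\section{Proof of Theorem \ref{thm:main}.}\label{sec:proof}
Section \ref{sec:two} shows that the evolution reduces quickly to two states. In Section \ref{sec:occ} we construct the occupation measure. The flux out of it is bounded from above in Section \ref{sec:up} and from below in Section \ref{sec:low}. These results are combined in Section \ref{sec:end}.

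\subsection{Reduction to Two States}\label{sec:two}
Let $\chi$ be a cutoff equal to $1$ on $\{V\le R+1\}$ and supported in $\{V\le R+2\}$. If $W$ is a smooth solution of $\partial_tW=\clg^*W$, then differentiating $\Phi_{t-s}\widehat{\chi W_s}$ in $s$ and using Assumption \ref{ass}(1) gives
\begin{equation}\label{eq:duh}
\big\|\Phi_t\widehat{\chi W_0}-\widehat{\chi W_t}\big\|_1\le Cth^{-C}\sup_{s\le t}\|W_s\|_{C^{2n+3}(\operatorname{supp}\nabla\chi)} .
\end{equation}
For a signed measure $\nu$ on $M$ let $\clo\nu$ be the operator with Wigner function $\chi\cdot(\nu K)$. By Lemma \ref{lem:energy} with $\varphi=0$, $\|\clo\nu\|_1\le Ch^{-C}\|\nu\|$.

Let $Q$ be the Markov kernel on $\Omega$ obtained by restricting $K_+$ to $\Omega$ and normalizing. Let $T_j\subset O_j$ be a small sublevel set of a Lyapunov function for $x_j$. For $t>0$, $\theta_t$ maps each of $\Omega,T_1,T_2$ into its interior. By Lemma \ref{lem:upper}(c), \eqref{eq:near} and \eqref{eq:duh}, there is $c>0$ such that
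\begin{align}
\|K(x,\cdot)-Q(x,\cdot)\|&\le e^{-c/h},&&x\in\Omega,\label{eq:KQ}\\
|K_t|(x,T_j^c)+Q(x,T_j^c)&\le e^{-c/h},&&x\in T_j,\ t\in[\tau,3\tau],\label{eq:trap}\\
\|\Phi_s\clo\nu-\clo(\nu K_s)\|_1+\|\Phi_\tau\clo\nu-\clo(\nu Q)\|_1&\le e^{-c/h}\|\nu\|,&&\operatorname{supp}\nu\subset\Omega,\ s\in[0,2\tau].\label{eq:inter}
\end{align}
We decrease $c$ so that $c\le\min(1,E,c_1)$, so that $c\le|E_1-E_2|$ if $E_1\ne E_2$, and so that
\begin{equation}\label{eq:off}
u_j+w_j\ge E_j+c\quad\text{on }\overline{O_j}\setminus\operatorname{int}I',\qquad j\in\clj .
\end{equation}
The last requirement can be met by \eqref{eq:uw} and compactness. Note that $c$ may be much smaller than $E$, so \eqref{eq:inter} by itself says nothing about switching. Define
\[
N_*\doteq\lceil e^{c/(8h)}\rceil,\qquad\nu_j\doteq Q^{N_*}(x_j,\cdot),\qquad\rho_j\doteq\clo\nu_j .
\]
We will see in Section \ref{sec:end} that $\rho_j$ differs from a state by $o(1)$.

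\begin{proposition}\label{prop:two}
Let $0<\delta\le c/8$, $N\doteq\lceil e^{\delta/h}\rceil$ and $p_j(x)\doteq Q^N(x,T_j)$. Uniformly in $x\in\Omega$, and up to errors $O(e^{-c/(2h)})$,
\[
\Phi_{2N\tau}\clo\delta_x=p_1(x)\rho_1+p_2(x)\rho_2,\qquad p_1(x)+p_2(x)=1,\qquad p_j(x)=1\ \text{ if }x\in T_j .
\]
\end{proposition}

\begin{proof}
Let $\BB_j\subset T_j$ be a small open ball about $x_j$, and $m_j$ the uniform distribution on it. By Lemma \ref{lem:upper}(c), for each compact $\Lambda\subset O_j$ and every sufficiently large fixed $k$,
\begin{equation}\label{eq:lln}
\inf_{x\in\Lambda}Q^k(x,\BB_j)\to1 .
\end{equation}
If $\BB_j$ is small enough, \eqref{eq:near} gives $Q(x,\cdot)\ge e^{-\delta/(4h)}m_j$ for $x\in\BB_j$. Since $O_1\cup O_2$ is dense in $\{V<R\}$, \eqref{eq:near} also provides a compact subset of $O_1\cup O_2$ that is reached in one step, from every point of $\Omega$, with probability at least $e^{-\delta/(4h)}$. Hence, for some fixed $k$,
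\[
Q^k(x,T_1\cup T_2)\ge e^{-\delta/(2h)}\ \text{ on }\Omega,\qquad Q^k(x,\cdot)\ge e^{-\delta/(2h)}m_j\ \text{ on }T_j .
\]
The number $(1-e^{-\delta/(2h)})^{\lfloor N/k\rfloor}$ is superexponentially small. By \eqref{eq:trap}, the chain started in $T_j$ leaves it within $N_*$ steps with probability at most $\eps_h\doteq N_*e^{-c/h}$. This gives the last two assertions with error $O(\eps_h)$.

Doeblin's coupling gives $Q^N(x,\cdot)-Q^N(x',\cdot)=O(\eps_h)$ for $x,x'\in T_j$. Averaging over $x'$ with respect to $Q^{N_*-N}(x_j,\cdot)$ shows that $Q^N(x,\cdot)=\nu_j+O(\eps_h)$ on $T_j$. Thus $Q^{2N}(x,\cdot)=\sum_jp_j(x)\nu_j+O(\eps_h)$ on $\Omega$. Now apply $\clo$ and use \eqref{eq:inter} $2N$ times.
\end{proof}

\subsection{Construction of a Signed Occupation Measure}\label{sec:occ}
Fix $\delta\in(0,c/100)$ and $j\in\{1,2\}$, and let $j'$ be the other index. We write $u,w$ for $u_j,w_j$. Let $\Lambda\doteq\{w\ge\delta\}$, a compact neighborhood of $x_j$ in $O_j$. By \eqref{eq:near} we can choose an open ball $\BB\subset\Lambda\cap T_j$ about $x_j$, with uniform distribution $m$, such that $d\le\delta$ on $\BB\times\BB$ and $K(x,y)\ge2e^{-\delta/h}m(y)$ for $x,y\in\BB$. Define
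\[
K'(x,y)\doteq K(x,y)-e^{-\delta/h}1_\BB(x)m(y).
\]
Then $K'_-=K_-$, $K'_+\ge\frac12K_+$ and $|K'|=|K|-e^{-\delta/h}1_\BB\otimes m$. Let $K'_\Lambda$ be the restriction of $K'$ to $\Lambda\times\Lambda$, and put $\bK\doteq|K'_\Lambda|$ and $\bG\doteq\sum_{k\ge0}\bK^k$.

\begin{lemma}\label{lem:green}
For $x\in\Lambda$ and $y\in M$,
\[
\bG(x,\Lambda)\preceq e^{\delta/h},\qquad(\bG|K|)(x,y)\preceq e^{-(d(x,y)-4\delta)/h}.
\]
\end{lemma}

\begin{proof}
Let $k$ be as in \eqref{eq:lln} for $\Lambda$ and $\BB$. By \eqref{eq:KQ}, $\bK1\le1+e^{-c/h}-e^{-\delta/h}1_\BB$. The right side is nonnegative, and $\bK$ is dominated by the restriction of $|K|$ to $\Omega$, which is within $e^{-c/h}$ of $Q$. Hence
\[
\bK^{k+1}1\le(1+e^{-c/h})^{k+1}-\tfrac12e^{-\delta/h}\le1-\tfrac14e^{-\delta/h}.
\]
Summing the geometric series gives the first bound.

The quantity $(\bG|K|)(x,y)$ is a sum over paths $x=z_0,\dots,z_l=y$ with $l\ge1$ and intermediate points in $\Lambda$. Consider first the paths with no intermediate point in $\BB$. A multiple of a Lyapunov function, suitably cut off, gives $f\in C^\infty(M)$ with $f\circ\theta_\tau\le f-1$ on $\Lambda\setminus\BB$. Fix $\lambda$ small with $C_f\lambda\le\frac12$. For $0<\eta<1$ and $z\in\Lambda\setminus\BB$, a geometric mean of parts (a) and (b) of Lemma \ref{lem:upper} gives
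\[
|K(z,z')|\preceq\exp\Big(-\big[(1-\eta)d(z,z')+\eta\lambda\big(f(z')-f(z)+\tfrac12\big)\big]/h\Big).
\]
Use this for all steps but the first, and Lemma \ref{lem:upper}(a) for the first. The increments of $f$ telescope. The gain $e^{-\eta\lambda/(2h)}$ per step absorbs the subexponential factors and the integrations, and makes the sum over $l$ converge. For small $\eta$ these paths contribute $\preceq e^{-(d(x,y)-\delta)/h}$.

Split every other path at its first and last intermediate points $z,z'$ in $\BB$. The two outer pieces are of the type just considered, and the middle piece is controlled by the first bound. Since $d(x,z)+d(z',y)\ge d(x,y)-\delta$, the second bound follows.
\end{proof}

We can now define the signed occupation measure and the flux out of $\Lambda$:
\[
G\doteq m\sum_{k\ge0}(K'_\Lambda)^k,\qquad F\doteq1_{M\setminus\Lambda}\cdot(GK).
\]
By construction $GK=G-m+F+e^{-\delta/h}G(\BB)m$. Since $K$ preserves total mass, this says that
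\begin{equation}\label{eq:balance}
GK-G=F-F(M)\,m .
\end{equation}

\subsection{Upper Bound for the Flux}\label{sec:up}
With $N$ and $p_{j'}$ as in Proposition \ref{prop:two}, define
\[
\tilde\rho_j\doteq\frac{\Phi_{2N\tau}\clo G}{G(M)},\qquad g_j\doteq\frac1{G(M)}\int_\Omega p_{j'}\,dF .
\]

\begin{lemma}\label{lem:quasi}
We have $\frac12\le G(M)\preceq e^{\delta/h}$ and $|g_j|\preceq e^{-(E_j-6\delta)/h}$. Moreover,
\[
\tilde\rho_j=\rho_j+O(e^{-c/(3h)}),\qquad\Phi_\tau\tilde\rho_j-\tilde\rho_j=g_j(\rho_{j'}-\rho_j)+O(e^{-(E_j+c/3)/h}).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:green}, $\|G\|\preceq e^{\delta/h}$. Expand $K'=K'_+-K_-$ in the series for $G$. The terms without a factor $K_-$ sum to at least $m$. By \eqref{eq:KQ} and Lemma \ref{lem:green}, the others have total norm $\preceq e^{(2\delta-c)/h}$. So $G(M)\ge\frac12$. Splitting paths at their first exit from $T_j$ and using \eqref{eq:trap} gives $|G|(T_j^c)\preceq e^{(2\delta-c)/h}$. The estimate for $\tilde\rho_j-\rho_j$ now follows from Proposition \ref{prop:two}.

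Since $u\le\delta$ on $\BB$, Lemma \ref{lem:green} gives the density bounds
\begin{equation}\label{eq:dens}
|G|(y)\le(m\bG)(y)\preceq e^{-(u(y)-5\delta)/h},\qquad|F|(y)\preceq e^{-(u(y)-5\delta)/h}.
\end{equation}
By \eqref{eq:uw}, $u\ge E_j-\delta$ off $\Lambda$ and $u\ge E_j+1$ off $\Omega$. Therefore
\[
\|F\|\preceq e^{-(E_j-6\delta)/h},\qquad|F|(M\setminus\Omega)\preceq e^{-(E_j+1-5\delta)/h},
\]
which bounds $g_j$. Next, \eqref{eq:duh}, \eqref{eq:dens}, Lemma \ref{lem:upper}(a) and the triangle inequality give
\[
\|\Phi_\tau\clo G-\clo(GK)\|_1\preceq e^{-(E_j+1-5\delta)/h}.
\]
Apply $\Phi_{2N\tau}\clo$ to \eqref{eq:balance}, and use Proposition \ref{prop:two} for $m$ and for the part of $F$ in $\Omega$. The error from the proposition is $\preceq e^{-(E_j-6\delta+c/2)/h}$, and the last assertion follows.
\end{proof}

\subsection{Lower Bound for the Flux}\label{sec:low}
In this subsection $j\in\clj$.

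\begin{lemma}\label{lem:inst}
For each small $e>0$ there is a trajectory $(x(t),\xi(t))$ of $H$ with energy $e$ that goes from $x_j$ to a point of $\partial B_j\cap\{V<R\}$ in finite time and satisfies $x(t)\in I'\cap\overline{O_j}$ and $\xi(t)\in Z_e(x(t))$. Its action $\int\xi\cdot dx$ tends to $E_j$ as $e\downarrow0$.
\end{lemma}

\begin{proof}
For $x\in I''$ and $0<e\le e_0$, the set $Z_e(x)$ is a smooth strongly convex body, bounded by $\{H=e\}$, with $0$ in its interior. Its support function $\sigma_e$ is therefore a smooth Finsler metric, and $\sigma_e\downarrow\sigma$ as $e\downarrow0$.

By \eqref{eq:off}, a path from $x_j$ of length less than $E_j+c$ that ends at its first exit from $O_j$ lies in $\operatorname{int}I'$. Minimize the $\sigma_e$-length among paths in $I'$ from $x_j$ to $M\setminus O_j$. A minimizer exists by compactness. Its $\sigma_e$-length is at least $E_j$, and tends to $E_j$ by comparison with fixed nearly optimal paths. For small $e$ it therefore lies in $\operatorname{int}I'$, and so it is a geodesic. By \eqref{eq:uw} it ends on $\partial B_j\cap\{V<R\}$. By Maupertuis' principle \cite{Ar}, a geodesic of $\sigma_e$ is the projection of a trajectory of $H$ on the boundary of $Z_e$, and its $\sigma_e$-length is $\int\xi\cdot dx$.
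\end{proof}

\begin{lemma}\label{lem:low}
We have $g_j\succeq e^{-(E_j+3\delta)/h}$.
\end{lemma}

\begin{proof}
Expand $K'=K'_+-K_-$ in every step of the paths that make up $F$, and let $F^+\ge0$ be the sum of the terms without a factor $K_-$. We first show that the other terms are negligible. Single out a negative step, from $x\in\Lambda$ to $y$. By \eqref{eq:dens}, the part of the path before this step has weight $\preceq e^{-(u(x)-5\delta)/h}$. The part after it has weight $\preceq e^{-(w(y)-5\delta)/h}$. For $y\in\Lambda$ this follows from Lemma \ref{lem:green}, because $w<\delta$ off $\Lambda$, and for $y\notin\Lambda$ it is trivial. Note that
\[
u(x)+d(x,y)+w(y)\ge u(x)+w(x)\ge E_j .
\]
If $x\in I'$, Lemma \ref{lem:neg} adds $c$ to the exponent. If $x\notin I'$, the same gain comes from \eqref{eq:off} and Lemma \ref{lem:upper}(a). Thus
\begin{equation}\label{eq:negflux}
\|F-F^+\|\preceq e^{-(E_j+c-10\delta)/h}.
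\end{equation}

We now follow one path. Take the trajectory in Lemma \ref{lem:inst}. Its initial momentum is $O(\sqrt e)$, since $b(x_j)=0$, and $(x_j,0)$ is an equilibrium of Hamilton's equations. So we can extend it backward by a time less than $\tau$, until its duration is a multiple of $\tau$, while staying within $O(\sqrt e)$ of $(x_j,0)$. Fix $e$ small. Sampling at multiples of $\tau$ gives points $z_0\in\BB$ and $z_{i+1}=Y(z_i,\xi_i)$, $i<l$, such that
\[
(z_i,\xi_i)\in\operatorname{int}\clk,\qquad z_l\in\partial B_j,\qquad\sum_{i<l}S(z_i,\xi_i)\le E_j+\delta .
\]
By Assumption \ref{ass}(4) we can choose $z_{l+1}\in O_{j'}$ arbitrarily close to $\theta_\tau z_l$. We then follow the flow to a point $z_k$ in the interior of $T_{j'}$. All the $z_i$ lie in $\{V<R\}$.

Take sufficiently small fixed balls about the $z_i$. By Lemma \ref{lem:pos}, the remarks after it and \eqref{eq:near}, the paths through these balls have weight $\succeq e^{-(E_j+2\delta)/h}$ for the initial distribution $m$ and the kernel $K_+$. Each such path leaves $\Lambda$, and we split it at its first exit. Up to the exit we use $K'_+\ge\frac12K_+$. After it we use $Q\ge\frac12K_+$ on $\Omega$, together with the bound $p_{j'}\ge\frac12Q^i(\cdot,T_{j'})$ for $i\le k$, which follows from \eqref{eq:trap}. This gives
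\[
\int_\Omega p_{j'}\,dF^+\succeq e^{-(E_j+2\delta)/h}.
\]
Since $12\delta<c$, \eqref{eq:negflux} allows us to replace $F^+$ by $F$. Dividing by $G(M)$ completes the proof.
\end{proof}

\subsection{Completion of the Proof}\label{sec:end}
\paragraph{Initial states.}
A state $\rho\in\cls$ is built from $O(h^{-n})$ Hermite functions. These functions, and their semiclassical Fourier transforms, are $O(e^{-|q|^2/(Ch)})$ with all derivatives for $|q|^2\ge2A+1$. Hence the Wigner function of $\rho$ is the sum of a function whose Schwartz seminorms are exponentially small and a smooth function $W'$ supported in $\Omega$, each of whose $C^k$ norms is $O(h^{-C})$. Apply Lemma \ref{lem:energy} with $k=l$ and the weight from the proof of Lemma \ref{lem:upper}(b), with $f=0$ on $\Omega$ and $f=1$ on $\operatorname{supp}\nabla\chi$. It shows that $W'K_t$ and its derivatives are exponentially small on $\operatorname{supp}\nabla\chi$ for $t\le\tau$. By \eqref{eq:duh}, $\Phi_\tau\rho=\clo W'+o(1)$. Proposition \ref{prop:two} now gives
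\begin{equation}\label{eq:init}
\Phi_{(2N+1)\tau}\rho=\pi_0\rho_1+(1-\pi_0)\rho_2+o(1),\qquad\pi_0=\int p_1W',
\end{equation}
uniformly in $\rho\in\cls$.

The same argument applies to the coherent state at $x_j$, for which the right side is $\rho_j+o(1)$. Since $\tr\rho_j\to1$, the operator $\rho_j$ is within $o(1)$ of a state. It suffices to prove the theorem for the operators $\rho_j$. Let $f\in C_c^\infty$ satisfy $0\le f\le1$, $f=1$ on $T_1$ and $f=0$ on $T_2$. By \eqref{eq:trap}, $\tr(\rho_1f^w)\to1$ and $\tr(\rho_2f^w)\to0$. As $-Ch\le f^w\le1+Ch$, we get $\|\rho_1-\rho_2\|_1\to2$, and we may take $\pi_0\in[0,1]$ in \eqref{eq:init}. The two coherent states are within $o(1)$ of $\cls$, because $A>|x_j|^2$. So both values $\pi_0=0$ and $\pi_0=1$ occur, up to $o(1)$.

\paragraph{Intermediate times.}
For $s\in[\tau,2\tau]$, the measure $\delta_{x_j}K_s$ has mass one and norm $O(h^{-C})$, and it is exponentially small outside $T_j$. By \eqref{eq:inter} and Proposition \ref{prop:two},
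\[
\Phi_s\rho_j=\Phi_{2N\tau}\clo(\delta_{x_j}K_s)+o(1)=\rho_j+o(1).
\]
By contractivity the same holds for $s\in[0,\tau]$. Hence it is enough to consider times $t=k\tau$.

\paragraph{Proof of (a).}
Lemma \ref{lem:quasi} and contractivity give $\|\Phi_{k\tau}\rho_j-\rho_j\|_1\le o(1)+ke^{-(E_j-7\delta)/h}$. Here $\delta$ is arbitrarily small and $\rho_j$ does not depend on it. This is the first assertion. The second follows by starting from the two coherent states.

\paragraph{Proof of (b).}
If $E_j>E$, redefine $g_j\doteq0$. Since then $E_j\ge E+c$, Lemma \ref{lem:quasi} gives in all cases
\begin{equation}\label{eq:closed}
\Phi_\tau\tilde\rho_j-\tilde\rho_j=g_j(\tilde\rho_{j'}-\tilde\rho_j)+O(e^{-(E+c/4)/h}),\qquad j=1,2 .
\end{equation}
By Lemma \ref{lem:low}, both $g_j$ are nonnegative and their sum is positive. Define $\Gamma$ and $\pi_\infty$ by
\[
e^{-\Gamma\tau}=1-g_1-g_2,\qquad\pi_\infty=\frac{g_2}{g_1+g_2}.
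\]
Lemmas \ref{lem:quasi} and \ref{lem:low} show that
\begin{equation}\label{eq:gam}
e^{-(E+4\delta)/h}\le\Gamma\le e^{-(E-7\delta)/h}.
\end{equation}
Iterating \eqref{eq:closed} and using contractivity,
\[
\Phi_{k\tau}\big(\pi_0\tilde\rho_1+(1-\pi_0)\tilde\rho_2\big)=\pi_{k\tau}\tilde\rho_1+(1-\pi_{k\tau})\tilde\rho_2+O(ke^{-(E+c/4)/h}).
\]
Combine this with \eqref{eq:init}, in which we may take $N=\lceil e^{\delta'/h}\rceil$ with $\delta'$ arbitrarily small, so that $\Gamma N\to0$. We obtain \eqref{eq:twostate} with $c_*=c/8$.

In this time window, $\sup_{\rho,\rho'\in\cls}\|\Phi_t\rho-\Phi_t\rho'\|_1=2e^{-\Gamma t}+o(1)$. The left side is nonincreasing in $t$, so $\Gamma\tmix\to\log2$. Finally, $\tmix$ does not depend on $\delta$. Since \eqref{eq:gam} holds for every small $\delta$, we get $h\log\tmix\to E$. Consequently $-h\log\Gamma\to E$ for any fixed choice of $\delta$. \hfill$\square$

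\section{Proofs of Corollaries \ref{cor:BH} and \ref{cor:fold}.}\label{sec:cor}
We return to the phase space $\RR^{2n}$.

\subsection{Proof of Corollary \ref{cor:BH}}
Let $\varkappa\doteq\kappa(2\bar n+1)$, and write $x^k,\xi^k\in\RR^2$ for the components of mode $k$. From \eqref{eq:H},
\[
H=b\cdot\xi+\frac\varkappa2|\xi|^2+\sum_k\frac{U_k}8|\xi^k|^2\,x^k\cdot J\xi^k,\qquad H_{\xi\xi}\ge\varkappa-\frac34U|x||\xi| .
\]
By hypothesis, $9U|x||b(x)|<4\varkappa^2$ on a ball of some radius $r_2>r_1$. On this ball $H_{\xi\xi}>0$ for $|\xi|\le3|b|/\varkappa$. By \eqref{eq:Zbd} all its points are regular, and it remains to show that it contains $I_j$.

Both equilibria lie in $\{|x|\le r_0\}$. Using the segment between them and \eqref{eq:Zbd}, we get
\[
E_j\le6r_0\beta(r_0)/\varkappa=\kappa(r_1-r_0)^2/\varkappa .
\]
Let $f(x)\doteq\kappa(|x|-r_0)_+^2/\varkappa$. The cubic term vanishes at the radial vector $\nabla f$, and $b\cdot x\le-\kappa|x|(|x|-r_0)$. Hence $H(x,\nabla f)\le0$ and $|\nabla f|\le2|b|/\varkappa$. Thus $\nabla f\in Z(x)$ for $|x|\le r_2$, and so $d(x_j,x)>E_j$ whenever $|x|>r_1$. \hfill$\square$

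\subsection{Proof of Corollary \ref{cor:fold}}
The theorems on the center manifold and the strong stable foliation \cite[Chapter 5]{SSTC} give $C^4$ coordinates $(s,y)$ near $x_*$, depending on $\mu$, with $\nabla s(x_*)=v_L$ at $\mu=0$, in which
\[
\dot s=f(s)=a_1\mu-a_2s^2+O(\mu^2+\mu|s|+|s|^3),\qquad\frac d{dt}|y|^2\le-|y|^2/C .
\]
The zeros of $f$ are $s_\pm=\pm(1+o(1))\sqrt{a_1\mu/a_2}$, and $x_1=(s_+,0)$. The saddle $(s_-,0)$ is not in $B_1$, so $E_1\to0$ as $\mu\downarrow0$.

Let $\Pi\doteq\{|s|\le r,\ |y|\le r'\}$ with $r$ small. By (ii), we can take $r'\le r$ so small that the face $\{s=-r\}$ lies in the basin of $x_2$ at $\mu=0$. Apply \eqref{eq:barrier} to a function of a Lyapunov function for this equilibrium, with gradient supported between two levels that enclose the face. It shows that $E_2$, and the distance $d$ from the face to $\overline{B_1}$, are bounded below uniformly for small $\mu$. Applying \eqref{eq:barrier} to functions of $s$ and of $|y|^2$ gives the same for the length of a path in $\Pi$ from $x_1$ to any other face. Hence, for small $\mu$, $E_1<E_2$, and $\Pi$ contains $I_1$ and all nearly optimal paths from $x_1$ to $\partial B_1$. As $b$ is small on $\Pi$, its points are regular by \eqref{eq:Zbd}.

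Let $D_*\doteq v_L\cdot D(x_*)v_L$ and $\eta\in(0,1)$, and take $\Pi$ and then $\mu$ small. By \eqref{eq:H2}, the vector $-2(1-\eta)D_*^{-1}f_+(s)\nabla s$ belongs to $Z$ on $\Pi$. The points of $\Pi$ with $s>s_-$ lie in $B_1$. Therefore
\[
E_1\ge\frac{2(1-\eta)}{D_*}\int_{s_-}^{s_+}f(s)\,ds .
\]
For the converse, consider the solution of $\dot z=b-2fD\nabla s/(\nabla s\cdot D\nabla s)$ started on $\{y=0\}$ just below $s_+$. It has $\dot s=-f$ and $y=O(\mu)$, and it converges to the saddle. By \eqref{eq:Zbd}, every $\xi\in Z(z)$ is small, so $b\cdot\xi+\frac12(1-\eta)\xi\cdot D\xi\le0$. It follows that
\[
\sigma(z,\dot z)\le\frac{(\dot z-b)\cdot D^{-1}(\dot z-b)}{2(1-\eta)}\le\frac{2f^2}{(1-\eta)^2D_*},\qquad\text{and so}\qquad E_1\le\frac2{(1-\eta)^2D_*}\int_{s_-}^{s_+}f(s)\,ds .
\]
The integral equals $(1+o(1))\frac43(a_1\mu)^{3/2}a_2^{-1/2}$, and $\eta$ is arbitrary. \hfill$\square$

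\end{document}
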